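\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\mg}{\mathcal{G}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mr}{\mathscr{R}}
\newcommand{\Mod}{\operatorname{Mod}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Finite generation of genus three Goeritz groups]{A short proof of finite
generation for genus three Goeritz groups of sums of two lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zou showed that a genus three Heegaard splitting of a connected sum of
two lens spaces has a finitely generated Goeritz group and a connected reducing
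sphere complex. We give a short proof of both statements that needs neither
eyeglass twists nor the uniqueness theorem of Freedman and Scharlemann.
\end{abstract}

\maketitle

\noindent{\bf Keywords}: \emph{Heegaard splitting}, \emph{Goeritz group},
\emph{Reducing sphere complex}.

\section{Introduction}\label{sec1}

Let $N=V\cup_\Sigma W$ be a \emph{Heegaard splitting} of a closed orientable
3-manifold, so that $V$ and $W$ are handlebodies with common boundary $\Sigma$.
The orientation-preserving diffeomorphisms of the triple $(N,V,W)$, taken up to
isotopy, form the \emph{Goeritz group} $\mg(N,\Sigma)$. A basic problem about
these groups is the following; see \cite{Gor07}.

\begin{ques}
Which Heegaard splittings have a finitely generated Goeritz group?
\end{ques}

A splitting is \emph{reducible} if some sphere, called a \emph{reducing sphere},
meets $\Sigma$ transversely in a single essential curve. Cho and Koda \cite{CK19}
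settled the question for reducible splittings of genus two. For the 3-sphere,
finite generation in genus three is due to Freedman and Scharlemann \cite{FS18},
with a second proof by Cho, Koda and Lee \cite{CKL24}, and a recent preprint of
Iguchi \cite{Igu26} treats every genus. Our purpose is to give a simpler proof of
a theorem of Chen and Zou.

\begin{thm}[\cite{CZ25}]\label{main}
Let $N$ be a connected sum of two lens spaces. For every genus three Heegaard
splitting $N=V\cup_\Sigma W$, the group $\mg(N,\Sigma)$ is finitely generated.
\end{thm}

The curves in which reducing spheres meet $\Sigma$ span a subcomplex $\mr$ of the
curve complex, the \emph{reducing sphere complex}. We deduce Theorem \ref{main}
from the next result, which Chen and Zou obtain as a corollary.

\begin{thm}[\cite{CZ25}]\label{conn}
For the splittings in Theorem \ref{main}, the complex $\mr$ is connected.
\end{thm}

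The proof in \cite{CZ25} rests on the theorem of Freedman and Scharlemann
\cite{FS20} that isotopic essential reducing spheres differ by bubble moves and
eyeglass twists, which in turn uses the strong Haken theorem \cite{Sch24}. The
twists are then written, case by case, as products of elements of three
stabilizers. We use none of these steps. Theorem \ref{conn} will follow from a
two-colouring of a finite grid (Proposition \ref{grid}) and two outermost arc
arguments (Proposition \ref{enclose}). Apart from textbook facts, we quote only
the three results in Theorem \ref{known}, and we apply them to the genus two
summands of the splitting.

Several ideas come from earlier work. The plan of turning a sequence of weakly
reducing pairs into a path in $\mr$ is the one used for the 3-sphere in
\cite{CKL24}, and Lemma \ref{hat}(2) adapts part of \cite[Lemma 4.1]{CKL24}.
Proposition \ref{grid} is a variant of Bachman's result that a reducible manifold
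has no critical Heegaard surface \cite[Lemma 3.5]{Bac08}. The arguments of
\cite{Bac08} and \cite{FS20} label the regions of a two-parameter graphic; we
keep the labels, replace the graphic by a grid, and finish as in the usual proof
of Sperner's lemma. Proposition \ref{enclose} plays the role of
\cite[Lemma 2.2]{CKL24}, which relies on a theorem of Zupan \cite{Zup20} about
the 3-sphere. The induction in Lemma \ref{disjoint} is the counterpart for arcs
of splitting a lens of an eyeglass, as in \cite{FS18,CZ25}. Finally, Lemma
\ref{stab} is a case of the stabilizer theorem of \cite{CZ25}, and like that
theorem it is proved with the Birman exact sequence.

Section \ref{sec2} fixes terminology, and Section \ref{sec3} contains the two
propositions. Theorem \ref{conn} is proved in Section \ref{sec4} and Theorem
\ref{main} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

As usual, $S^3$ and $S^2\times S^1$ do not count as lens spaces. A sphere in a
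3-manifold is \emph{essential} if it bounds no ball.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item \textup{(Haken \cite{Hak68})} If a closed orientable 3-manifold contains an
essential sphere, then each of its Heegaard splittings has an essential reducing
sphere.
\item \textup{(Bonahon--Otal \cite{BO83})} Every genus two Heegaard splitting of
a lens space is stabilized, and hence reducible.
\item \textup{(Cho--Koda \cite{CK19})} Every reducible genus two Heegaard
splitting has a finitely presented Goeritz group.
\end{enumerate}
\end{thm}

In the rest of the paper, $N=V\cup_\Sigma W$ is as in Theorem \ref{main}. It is
reducible by (1). Curves are simple and closed, and are taken up to isotopy
unless a position has been chosen. Two curves are \emph{disjoint} if they have
disjoint representatives. In particular, a curve is disjoint from itself.

A \emph{$V$-meridian} is an essential curve in $\Sigma$ that bounds a disk in $V$
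or, equivalently by Dehn's lemma, is null-homotopic in $V$. We define
$W$-meridians likewise. Everything below is symmetric in $V$ and $W$. A
\emph{reducing curve} is a meridian of both handlebodies, that is, a vertex of
$\mr$. It is a \emph{Haken curve} if its reducing sphere is essential. We write
$\mu\sim\nu$ when $\mu$ and $\nu$ lie in one component of $\mr$. Since $H_1(N)$
is finite, every sphere in $N$ separates, and therefore
\begin{equation}\label{sep}
\text{no nonseparating curve is a meridian of both $V$ and $W$.}
\end{equation}

\begin{lem}\label{summand}
A reducing curve $\mu$ decomposes the splitting into a summand of genus one and a
reducible summand of genus two. Moreover, $\mu$ is disjoint from a Haken curve.
\end{lem}

\begin{proof}
The genus one summand is a splitting of a lens space or of $S^3$. In the first
case, uniqueness of prime decomposition shows that the other summand is also a
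splitting of a lens space. It is reducible by Theorem \ref{known}(2), and $\mu$
itself is a Haken curve. In the second case the other summand is a splitting of
$N$. By Theorem \ref{known}(1) it has an essential reducing sphere, which we can
move off the ball where the sum is taken.
\end{proof}

\begin{defn}
An essential separating curve in $\Sigma$ bounds exactly one once-punctured
torus. We say that it \emph{encloses} the nonseparating curves in this torus.
\end{defn}

A curve enclosing $x$ is the boundary of a regular neighborhood of $x\cup y$,
where $y$ meets $x$ once, so it represents the commutator of $x$ and $y$. Hence
\emph{a curve that encloses a $V$-meridian is a $V$-meridian}. Conversely, the
disk bounded by a separating $V$-meridian $\alpha$ cuts a solid torus off $V$, so
$\alpha$ encloses exactly one $V$-meridian. We denote it by $\hat\alpha$. For
nonseparating $\alpha$ we put $\hat\alpha=\alpha$. In the same way a $W$-meridian
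$\beta$ determines a nonseparating $W$-meridian $\hat\beta$.

\begin{lem}\label{hat}
Let $\alpha,\alpha'$ be $V$-meridians and $\beta$ a $W$-meridian, all pairwise
disjoint.
\begin{enumerate}
\item Either $\hat\alpha$ and $\hat\beta$ are disjoint, or some reducing curve
encloses both.
\item If no reducing curve encloses $\hat\beta$, then $\hat\alpha=\hat\alpha'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x,y$ be two of the three meridians. If $x$ is separating, and $y$ is neither
equal to $x$ nor enclosed by it, then $\hat y$ lies outside the punctured torus
bounded by $x$. So in all cases either $\hat x$ and $\hat y$ are disjoint, or one
of $x,y$ encloses both. This gives (1), because a curve that encloses meridians
of both handlebodies is reducing. It also shows that $\hat\alpha$ and
$\hat\alpha'$ are disjoint, because no curve encloses two different
$V$-meridians.

Under the hypothesis of (2), the curves $\hat\alpha,\hat\alpha',\hat\beta$ are
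therefore pairwise disjoint. Suppose that $\hat\alpha\ne\hat\alpha'$. Disks
bounded by these two curves cut $V$ into one or two solid tori. The curve
$\hat\beta$ lies on the boundary $T$ of one of them, and it is essential in $T$
by \eqref{sep}. Choose a curve $z\subset T$ that meets $\hat\beta$ once and
misses the scars of the disks. The boundary of a regular neighborhood of
$\hat\beta\cup z$ bounds a disk in $T$, hence in $V$, and it encloses
$\hat\beta$. It is thus a reducing curve, contrary to the hypothesis.
\end{proof}

\section{Sphere Surgery and Arc Surgery}\label{sec3}

\begin{defn}
A \emph{weakly reducing pair} $(\alpha,\beta)$ consists of a $V$-meridian
$\alpha$ and a $W$-meridian $\beta$ that are disjoint. Two such pairs are
\emph{adjacent} if they agree in one entry and their other entries are disjoint.
\end{defn}

For example, $(\mu,\mu)$ is a weakly reducing pair for every reducing curve
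$\mu$.

\begin{pro}\label{grid}
For any Haken curves $\mu$ and $\mu'$, there is a finite sequence of weakly
reducing pairs from $(\mu,\mu)$ to $(\mu',\mu')$ in which consecutive pairs are
adjacent.
\end{pro}

\begin{proof}
We build a grid whose rows correspond to spheres and whose columns correspond to
parallel copies of $\Sigma$.

\emph{The rows.} Take transverse reducing spheres $S,S'$ for $\mu,\mu'$. If they
meet, surger $S$ along an innermost disk of $S'$. This gives two spheres that are
disjoint from $S$ and meet $S'$ in fewer circles, and at least one of them is
essential. Repeating, we get essential spheres $S=S_0,S_1,\dots,S_m=S'$ with
$S_j\cap S_{j+1}=\varnothing$.

\emph{The columns.} Remove regular neighborhoods of spines of $V$ and $W$, chosen
to meet every $S_j$ in disks. What remains is a product $\Sigma\times[-1,1]$,
with $\Sigma=\Sigma\times\{0\}$ and $\Sigma\times[-1,0]\subset V$. We regard
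curves in $\Sigma_t=\Sigma\times\{t\}$ as curves in $\Sigma$ by projection.
Perturb the spheres so that $t$ is a Morse function on each of them, and so that
all the critical points of all the spheres have distinct heights, different from
$0$ and $\pm1$. Choose nonzero regular values $-1=t_0<t_1<\dots<t_n=1$ such that
each interval $[t_i,t_{i+1}]$ contains at most one critical value, and the
interval containing $0$ contains none.

\emph{The colours.} Some circle of $S_j\cap\Sigma_{t_i}$ is essential in
$\Sigma_{t_i}$. Otherwise, since handlebodies are irreducible, an innermost disk
argument would isotope $S_j$ into a handlebody, where it would bound a ball.
Among the essential circles, let $x_{ij}$ be one that is innermost in $S_j$. It
bounds a disk in $S_j$ whose interior meets $\Sigma_{t_i}$ only in inessential
circles. Replacing the maximal subdisks bounded by these circles with disks in
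$\Sigma_{t_i}$, we see that $x_{ij}$ is null-homotopic on one side of
$\Sigma_{t_i}$. So $x_{ij}$ is a meridian.

Give the point $(i,j)$ of the rectangle $[0,n]\times[0,m]$ one of the colours
$V,W$, in such a way that $x_{ij}$ is a meridian of that handlebody. If $i=0$, or
if $j\in\{0,m\}$ and $t_i<0$, then $x_{ij}$ bounds a subdisk of $S_j$ contained
in $V$, and we choose the colour $V$. Likewise we choose $W$ if $i=n$, or if
$j\in\{0,m\}$ and $t_i>0$.

\emph{The path.} The four meridians at the corners of a unit square are pairwise
disjoint. Indeed, they are level curves of the embedded surface
$S_j\cup S_{j+1}$, which has at most one critical point between the levels $t_i$
and $t_{i+1}$. A maximum or minimum affects only an inessential circle. At a
saddle, since both surfaces are orientable, the three circles involved bound a
pair of pants in $\Sigma$ that misses the other circles.

Cut each unit square into two triangles, and call an edge \emph{mixed} if its
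ends have different colours. A mixed edge gives a weakly reducing pair. Each
triangle has either no mixed edge or exactly two, and in the latter case the two
pairs are adjacent. The boundary of the rectangle has exactly two mixed edges,
one in row $0$ and one in row $m$, and they give $(\mu,\mu)$ and $(\mu',\mu')$.
If we enter the rectangle through the first, and leave each triangle through its
other mixed edge, we must exit through the second. The edges crossed form the
required sequence.
\end{proof}

The second proposition produces paths in $\mr$.

\begin{pro}\label{enclose}
Suppose that a reducing curve $\mu$ encloses a $W$-meridian $\beta$.
\begin{enumerate}
\item For each $V$-meridian $\alpha$ disjoint from $\beta$, there is a reducing
curve $\nu\sim\mu$ that encloses $\beta$ and is disjoint from $\alpha$.
\item Every reducing curve $\mu'$ disjoint from $\beta$ satisfies $\mu'\sim\mu$.
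\end{enumerate}
\end{pro}

To prove it, we describe the curves enclosing $\beta$ by arcs. Transfer a regular
neighborhood of a disk bounded by $\beta$ from $W$ to $V$. This turns $W$ into a
genus two handlebody $W'$, and $V$ into a manifold $V'\supset V$. Let
$F=\partial V'=\partial W'$. We shrink the two scars in $F$ to points $b_-,b_+$,
so that $F\setminus\{b_-,b_+\}=\Sigma\setminus\beta$. A loop in $F$ is
\emph{null} if it is null-homotopic in $V'$.

A \emph{joining arc} is an embedded arc $\gamma\subset F$ from $b_-$ to $b_+$.
Let $D_\gamma\subset F$ be a thin disk neighborhood of $\gamma$, and put
$c_\gamma=\partial D_\gamma$. The curves $c_\gamma$ are exactly the curves
enclosing $\beta$, so they are $W$-meridians. We call $\gamma$ \emph{admissible}
if $c_\gamma$ is also a $V$-meridian. In that case a disk $C\subset V$ bounded by
$c_\gamma$ cuts off a genus two handlebody $U_\gamma\subset V$. We identify its
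boundary $(F\setminus D_\gamma)\cup C$ with $F$. By van Kampen's theorem,
$\pi_1(U_\gamma)$ is a free factor of both $\pi_1(V')$ and $\pi_1(V)$. Hence, for
a loop $w$ in $F\setminus\gamma$,
\begin{equation}\label{null}
w\text{ is null}\iff w\text{ is trivial in }\pi_1(U_\gamma)
\iff w\text{ is trivial in }\pi_1(V).
\end{equation}

Write $\mu=c_{\gamma_0}$ and $U=U_{\gamma_0}$. Any curve in $F$ can be isotoped
off $\gamma_0$, so the null curves are exactly those that bound disks in $U$.
Also, $U\cup_F W'$ is the genus two summand determined by $\mu$. By Lemma
\ref{summand} we may fix an essential curve $r\subset F$ that is null and bounds
a disk in $W'$. We allow $r$ to move by arbitrary isotopies of the closed surface
$F$, including ones that cross $b_\pm$.

\begin{lem}\label{disjoint}
Let $\gamma,\gamma'$ be joining arcs with disjoint interiors such that the curve
$w=\gamma\cup\gamma'$ is null. If $\gamma$ is admissible, then so is $\gamma'$,
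and $c_\gamma\sim c_{\gamma'}$.
\end{lem}

\begin{proof}
The two boundary curves of an annular neighborhood of $w$ are null-homotopic in
$V$ by \eqref{null}. Together with $c_{\gamma'}$ they bound a pair of pants in
$\Sigma$. So $c_{\gamma'}$ is null-homotopic in $V$, and $\gamma'$ is admissible.

Isotope $r$ to minimize $k=|w\cap r|$. We use induction on $k$. If $k=0$, then
$r$ is an essential curve in $\Sigma$. It bounds a disk in $W'\subset W$, and one
in $V$ by \eqref{null}. Thus $r$ is a reducing curve disjoint from $c_\gamma$ and
from $c_{\gamma'}$, and we are done.

If $k>0$, take disks in $U$ bounded by $w$ and $r$ that meet only in arcs. An
outermost subdisk of the second meets $F$ in an arc $\omega\subset r$, whose
endpoints divide $w$ into arcs $u$ and $u'$. Surgery along this subdisk shows
that the curves $u\cup\omega$ and $\omega\cup u'$ are null, and that each can be
isotoped to meet $r$ in fewer than $k$ points. Now move $r$, and with it
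$\omega$, by an isotopy of $F$ that slides the circle $w$ along itself, until
$u=\gamma$ and $u'=\gamma'$. Then $\omega$ is a joining arc. The induction
hypothesis, applied first to $\gamma,\omega$ and then to $\omega,\gamma'$, gives
$c_\gamma\sim c_\omega\sim c_{\gamma'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{enclose}]
Fix a representative of $\alpha$ in $F\setminus\{b_-,b_+\}$. Among the admissible
arcs $\gamma$ that are transverse to $\alpha$ and satisfy $c_\gamma\sim\mu$,
choose one minimizing $|\gamma\cap\alpha|$. For (1) it is enough to show that
$\gamma$ misses $\alpha$, since we can then take $\nu=c_\gamma$.

Suppose that it does not. The set $\alpha\cap D_\gamma$ consists of one short arc
across $\gamma$ for each point of $\gamma\cap\alpha$. Take disks $A,C\subset V$
bounded by $\alpha,c_\gamma$ that meet only in arcs. An outermost subdisk of $A$
meets $\Sigma$ in an arc $\omega\subset\alpha$ whose interior misses $c_\gamma$.
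Closing $\omega$ up with an arc of $c_\gamma$ gives a loop that is null-homotopic
in $V$. If $\omega$ were a short arc, this loop would be isotopic to $\beta$,
contradicting \eqref{sep}. So $\omega$ runs outside $D_\gamma$. Its ends lie on
different short arcs, for otherwise $A\cap C$ would be a single arc and we could
have taken $\omega$ to be the short arc.

Prolong $\omega$ along these two short arcs to points $x,y\in\gamma$, with $x$
the one nearer to $b_-$. The loop $\omega\cup\gamma[x,y]$ is null, because
$D_\gamma$ is a disk in $F$. Let $\gamma'$ be the joining arc that runs
\begin{itemize}
\item beside $\gamma$ from $b_-$ to $x$, on the side from which $\omega$ leaves,
\item then beside $\omega$,
\item then beside $\gamma$ from $y$ to $b_+$, on the side at which $\omega$
arrives.
\end{itemize}
The arcs $\gamma,\gamma'$ have disjoint interiors, and $\gamma\cup\gamma'$ is
homotopic in $F$ to $\omega\cup\gamma[x,y]$. By Lemma \ref{disjoint}, $\gamma'$
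is admissible and $c_{\gamma'}\sim\mu$. In passing from $\gamma$ to $\gamma'$ we
lose at least the two crossings $x,y$ with $\alpha$. We gain at most one, where
$\gamma'$ may have to change from one side of $\omega$ to the other. This
contradicts minimality and proves (1).

For (2), apply (1) with $\alpha=\mu'$ to get $\mu\sim\nu\sim\mu'$.
\end{proof}

\section{Connectedness of the reducing sphere complex}\label{sec4}

We now carry a reducing curve along the sequence given by Proposition \ref{grid}.
Fix a Haken curve $\mu$. Call a weakly reducing pair $(\alpha,\beta)$ \emph{good}
if some reducing curve $\nu\sim\mu$ is disjoint from both $\hat\alpha$ and
$\hat\beta$.

\begin{lem}\label{good}
A weakly reducing pair adjacent to a good pair is good.
\end{lem}

\begin{proof}
By symmetry, we may assume that the good pair is $(\alpha,\beta)$, with reducing
curve $\nu$, and that the other pair is $(\alpha',\beta)$. If no reducing curve
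encloses $\hat\beta$, then $\hat\alpha'=\hat\alpha$ by Lemma \ref{hat}(2), and
$\nu$ serves for both pairs.

Suppose that some reducing curve encloses $\hat\beta$. By Proposition
\ref{enclose}(2), every such curve lies in the component of $\nu$, so we only
need one that is disjoint from $\hat\alpha'$. Proposition \ref{enclose}(1)
provides it if $\hat\alpha'$ and $\hat\beta$ are disjoint, and Lemma \ref{hat}(1)
provides it if they are not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
By Lemma \ref{summand}, it is enough to prove that $\mu'\sim\mu$ for every Haken
curve $\mu'$. The pair $(\mu,\mu)$ is good, with $\nu=\mu$. By Proposition
\ref{grid} and Lemma \ref{good}, the pair $(\mu',\mu')$ is good too. So some
reducing curve $\nu\sim\mu$ is disjoint from the $W$-meridian enclosed by $\mu'$,
and Proposition \ref{enclose}(2) gives $\nu\sim\mu'$.
\end{proof}

\section{Finite generation}\label{sec5}

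It remains to examine the action of $\mg=\mg(N,\Sigma)$ on $\mr$. Recall that
restriction to $\Sigma$ embeds $\mg$ in the mapping class group $\Mod(\Sigma)$. A
mapping class lies in $\mg$ exactly when it takes one complete meridian system of
$V$ to $V$-meridians, and one complete meridian system of $W$ to $W$-meridians.

\begin{lem}\label{stab}
The stabilizer $G_\mu\leqslant\mg$ of any reducing curve $\mu$ is finitely
generated.
\end{lem}

\begin{proof}
For $i=1,2$, let $V_i\cup_{\Sigma_i}W_i$ be the summand of genus $i$ determined
by $\mu$, and let $\mg_i$ be its Goeritz group. The stabilizer $M_\mu$ of $\mu$
in $\Mod(\Sigma)$ preserves each side of $\mu$, as their genera differ. Capping
the sides with marked disks, and then forgetting the marked points, gives
epimorphisms
\[
M_\mu\longrightarrow\Mod(\Sigma_1,*)\times\Mod(\Sigma_2,*)
\longrightarrow\Mod(\Sigma_1)\times\Mod(\Sigma_2).
\]
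The kernel of the first is generated by the Dehn twist about $\mu$
\cite[Proposition 3.20]{FM12}. The second is an isomorphism on the torus factor,
so its kernel is $\pi_1(\Sigma_2)$ by the Birman exact sequence
\cite[Theorem 4.6]{FM12}. Hence the composite $\rho$ has finitely generated
kernel.

A curve on the genus $i$ side of $\mu$ bounds a disk in $V$ if and only if it
bounds one in $V_i$, and likewise for $W$. Both $V$ and $W$ have complete
meridian systems that miss $\mu$. Therefore $G_\mu=\rho^{-1}(\mg_1\times\mg_2)$.
The group $\mg_1$ is finite, since it fixes two distinct slopes on a torus. The
group $\mg_2$ is finitely generated by Lemma \ref{summand} and Theorem
\ref{known}(3). So $G_\mu$ is finitely generated.
\end{proof}

\begin{lem}\label{orbits}
The edges of $\mr$ fall into finitely many $\mg$-orbits.
\end{lem}

\begin{proof}
The ends $\mu_1,\mu_2$ of an edge bound disjoint punctured tori $T_1,T_2$. A band
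sum of $\mu_1$ and $\mu_2$ along an arc outside these tori is a reducing curve.
It bounds a third punctured torus $T_3$, and the rest of $\Sigma$ is a pair of
pants. Each $T_k$ contains a nonseparating $V$-meridian $\alpha_k$ and a
nonseparating $W$-meridian $\beta_k$. In suitable oriented coordinates on $T_k$,
their slopes are $(1,0)$ and $(q_k,p_k)$ with $0\le q_k<p_k$.

These six curves form a Heegaard diagram of $N$, so $p_1p_2p_3=|H_1(N)|$. Thus
there are only finitely many possibilities for the integers $p_k,q_k$. If two
edges give the same integers, an orientation-preserving diffeomorphism of
$\Sigma$ takes the $T_k,\alpha_k,\beta_k$ of one to those of the other. Its class
lies in $\mg$ and takes the first edge to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{conn} and Lemma \ref{orbits}, the 1-skeleton of $\mr$ is
connected and is covered by the translates of a finite subgraph $K$. For each
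ordered pair of vertices of $K$ in the same orbit, choose an element of $\mg$
taking the first to the second. Let $\mh$ be the subgroup generated by these
elements and the stabilizers of the vertices of $K$. It is finitely generated by
Lemma \ref{stab}, and it contains every $g$ with $gK\cap K\ne\varnothing$.

For any $g\in\mg$, connectedness gives elements $1=g_0,g_1,\dots,g_l=g$ with
$g_iK\cap g_{i+1}K\ne\varnothing$. Each $g_i^{-1}g_{i+1}$ lies in $\mh$, so
$g\in\mh$. Hence $\mg=\mh$.
\end{proof}

\begin{rmk}
Apart from reducibility, the hypothesis on $N$ was used only through Lemma
\ref{summand} and the finiteness of $H_1(N)$. Both also hold for a genus three
splitting of a connected sum of \emph{three} lens spaces. There $\pi_1(N)$ has
rank three by Grushko's theorem, so every reducing curve is a Haken curve whose
genus two summand is a sum of two lens spaces. Theorems \ref{main} and \ref{conn}
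therefore hold for these splittings too, with the same proofs.
\end{rmk}

\begin{thebibliography}{CKL24}

\bibitem[Bac08]{Bac08} D.~Bachman, \emph{Connected sums of unstabilized Heegaard
splittings are unstabilized}, Geom. Topol. \textbf{12} (2008), 2327--2378.

\bibitem[BO83]{BO83} F.~Bonahon and J.-P.~Otal, \emph{Scindements de Heegaard des
espaces lenticulaires}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983),
451--466.

\bibitem[CZ25]{CZ25} H.~Chen and Y.~Zou, \emph{Genus three Goeritz groups of
connected sums of two lens spaces}, Pacific J. Math. \textbf{338} (2025),
231--249; arXiv:2411.15471.

\bibitem[CK19]{CK19} S.~Cho and Y.~Koda, \emph{The mapping class groups of
reducible Heegaard splittings of genus two}, Trans. Amer. Math. Soc.
\textbf{371} (2019), 2473--2502.

\bibitem[CKL24]{CKL24} S.~Cho, Y.~Koda and J.~H.~Lee, \emph{The Powell Conjecture
for the genus-three Heegaard splitting of the $3$-sphere}, arXiv:2402.07438.

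\bibitem[FM12]{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[FS18]{FS18} M.~Freedman and M.~Scharlemann, \emph{Powell moves and the
Goeritz group}, arXiv:1804.05909.

\bibitem[FS20]{FS20} M.~Freedman and M.~Scharlemann, \emph{Uniqueness in Haken's
Theorem}, arXiv:2004.07385.

\bibitem[Gor07]{Gor07} C.~McA.~Gordon, \emph{Problems}, in Workshop on Heegaard
Splittings, Geom. Topol. Monogr. \textbf{12} (2007), 401--411.

\bibitem[Hak68]{Hak68} W.~Haken, \emph{Some results on surfaces in
$3$-manifolds}, in Studies in Modern Topology, Math. Assoc. Amer., 1968, 39--98.

\bibitem[Igu26]{Igu26} D.~Iguchi, \emph{A proof of Powell's conjecture on the
Goeritz group of $S^3$}, arXiv:2605.21905.

\bibitem[Sch24]{Sch24} M.~Scharlemann, \emph{A strong Haken theorem}, Algebr.
Geom. Topol. \textbf{24} (2024), 717--753.

\bibitem[Zup20]{Zup20} A.~Zupan, \emph{The Powell conjecture and reducing sphere
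complexes}, J. Lond. Math. Soc. (2) \textbf{101} (2020), 328--348.

\end{thebibliography}

\end{document}
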